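\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ovl}{\overline}
\newcommand{\kb}{{\overline{k}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{Affine lines and the classification of certain log K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
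Over a field $k$ of characteristic $0$, Harpaz classified the ample log K3 surfaces of geometric Picard rank $0$ by the set $H^1(k,\DD_5)$, where $\DD_5$ is dihedral of order $10$. We give a short proof of this theorem. A contraction to the plane shows that each such surface is a form of the cubic $xyz=x+y+1$. Adding up the degrees of five polynomials shows that this cubic contains exactly five affine lines. These lines determine its automorphisms, and they describe Harpaz's invariant without reference to a compactification.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$. We consider the geometrically simply connected surfaces $X/k$ which arise by deleting an anticanonical divisor with simple normal crossings from a del Pezzo surface. Harpaz~\cite{Ha17} calls them \textbf{ample log K3 surfaces}, and studies their integral points as an analogue of rational points on K3 surfaces. When $\Pic(X_\kb)=0$, his work answers two questions.
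\begin{enumerate}
\item Which surfaces $X$ occur, up to $k$-isomorphism?
\item Which features of a compactification depend on $X$ alone?
\end{enumerate}
Call a compactification $X\subseteq\ovl X$ over $k$ \textbf{pentagonal} if $\ovl X$ is a del Pezzo surface of degree $5$ and the boundary is an anticanonical divisor which is geometrically a cycle of five $(-1)$-curves. The Galois group acts on this cycle through the dihedral group $\DD_5$ of order $10$, which gives a class $\alpha_{\ovl X}\in H^1(k,\DD_5)$. Our purpose is to give a simpler proof of the main theorem of~\cite{Ha17}.

\begin{thm}[Harpaz; see Theorems~\ref{t:class} and~\ref{t:bijection}]\label{t:main}
Every ample log K3 surface $X/k$ of Picard rank $0$ has a pentagonal compactification $\ovl X$, and the class $\alpha_X=\alpha_{\ovl X}$ is the same for all of them. The map $X\mapsto\alpha_X$ is a bijection from the $k$-isomorphism classes of such surfaces onto $H^1(k,\DD_5)$.
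\end{thm}

The proof in~\cite{Ha17} works with compactifications throughout. A pentagonal one is found by going through the possible boundaries in degrees $5$ to $8$. Any two are then related by blow-ups and blow-downs at corners of the boundary, and their classes are compared by means of $\ell$-adic cohomology and a case analysis of the Galois action. The bijection comes from the theory of quintic del Pezzo surfaces over $k$.

We need none of these steps. We first identify $X_\kb$ with the cubic surface $U$ given by $xyz=x+y+1$. This surface also has the symmetric equations
$$ x_{i-1}x_{i+1}=1+x_i \qquad (i\in\ZZ/5). $$
If five non-zero polynomials in one variable satisfy these equations, then their degrees satisfy $d_{i-1}+d_{i+1}=d_i$, and summing over $i$ shows that the polynomials are constant. Thus the curves $x_i=0$ are the only affine lines on $U$. Every automorphism and every Galois element has to permute them, and the theorem follows by descent. At no point do we have to analyse a birational map between two unknown compactifications.

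The surface $U$ is well known. Its symmetric equations are those of Gauss's pentagramma mirificum (see~\cite{Co71}) and of the cluster algebra of type $A_2$~\cite{FZ02}. Apart from~\cite{Ha17}, the closest earlier work is that of Blanc and Dolgachev~\cite{BD15}. The compactification of $U$ used below appears in~\cite[\S 2]{BD15}, and the equality $\Aut(U)=\DD_5$ is a case of~\cite[Theorem 1]{BD15}. It is obtained there by extending automorphisms to the compactification, as part of a study of birational maps between surfaces with a boundary cycle. Here it is reproved in a few lines from the degree count. Roffelsen and Stokes~\cite{RS26} characterize the complex surface $U\subseteq\A^5$ by its pentagon at infinity and determine its affine linear automorphisms. The principle that affine lines govern a log Calabi--Yau surface is familiar from the work of Gross, Hacking and Keel~\cite{GHK15}, in which $U$ is a basic example. We do not assume any of these results.

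Taking absolute values in place of degrees also recovers Harpaz's theorem that integral points are not Zariski dense when $k=\QQ$ and $\alpha_X$ is trivial. This is done in \S\ref{s:integral}. His counter-example concerning the Brauer--Manin obstruction is a separate matter, which we do not discuss.

\section{Preliminaries}

Fix an algebraic closure $\kb$ of $k$ and put $\Gamma_k=\Gal(\kb/k)$. We regard $\DD_5$ as the group of permutations $i\mapsto\pm i+c$ of $\ZZ/5$, with trivial Galois action. Thus $H^1(k,\DD_5)$ is the set of continuous homomorphisms $\Gamma_k\to\DD_5$ up to conjugation, and a continuous action of $\Gamma_k$ on a cyclic graph of length five has a class in this set. The following terminology is that of~\cite{Ha17}.

\begin{define}
A smooth geometrically integral surface $X/k$ is an \textbf{ample log K3 surface} if the \'etale fundamental group of $X_\kb$ is trivial and $X=\ovl X\setminus D$, where $\ovl X/k$ is a smooth projective surface and $D$ is an ample divisor with simple normal crossings such that $D\sim-K_{\ovl X}$. The \textbf{Picard rank} of $X$ is the rank of $\Pic(X_\kb)$. We write $G(D)$ for the dual graph of $D_\kb$.
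\end{define}

Besides the basic theory of surfaces, we use three standard facts.
\begin{enumerate}
\item[(A)] A del Pezzo surface over $\kb$ is either $\PP^1\times\PP^1$ or a blow-up of $\PP^2$ at distinct points. The blow-up of four points, no three of them collinear, is a del Pezzo surface of degree $5$. See~\cite[\S 24]{Ma86}.
\item[(B)] Let $V/k$ be a quasi-projective variety. A \textbf{form} of $V$ is a $k$-variety $X$ admitting an isomorphism $\varphi:V_\kb\to X_\kb$. Sending $X$ to the cocycle $\gamma\mapsto\varphi^{-1}\circ{}^\gamma\varphi$ identifies the $k$-isomorphism classes of forms with $H^1(k,\Aut(V_\kb))$. See~\cite[III, \S 1.3]{Se97}.
\item[(C)] In characteristic $0$, the \'etale fundamental group of a smooth connected variety is unchanged by an extension of algebraically closed fields. Over $\CC$ it is the profinite completion of the topological fundamental group. See~\cite[XII 5.2, XIII 4.6]{SGA1}.
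\end{enumerate}

Our starting point is an observation which is also used in~\cite{Ha17}.

\begin{lem}\label{l:basis}
Let $X$ be a simply connected surface over $\kb$ of Picard rank $0$, which is the complement of a divisor in a smooth projective surface $Y$. Then all units on $X$ are constant, and the components of $Y\setminus X$ are a basis of $\Pic(Y)$.
\end{lem}
\begin{proof}
We have $H^1(X,\mu_m)=0$ for all $m\geq1$. By the Kummer sequence, every unit on $X$ is an $m$-th power and $\Pic(X)$ has no torsion. The divisor on $Y$ of a unit is therefore divisible by every $m$, and so vanishes. Hence units are constant and the boundary components are independent in $\Pic(Y)$. They generate it because $\Pic(X)$, being torsion free of rank $0$, is trivial.
\end{proof}

Let $U\subseteq\A^3_k$ be the surface
\begin{equation}\label{e:cubic}
xyz=x+y+1 .
\end{equation}
We shall need two ways of obtaining $U$ from the plane. Suppose that two curves $f=0$ and $g=0$ in $\A^2$ meet transversally. The blow-up of their intersection is the surface $fs=gt$ in $\A^2\times\PP^1$, and the strict transform of $f=0$ is given by $t=0$. The complement of this strict transform is thus the affine surface $fz=g$.

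\begin{example}\label{x:axes}
Take $f=xy$ and $g=x+y+1$. Blowing up the points $(0,-1)$ and $(-1,0)$ and deleting the strict transforms of the two axes produces $U$. In particular, $U$ is smooth and geometrically integral.
\end{example}

\begin{example}\label{x:conic}
Take $f=xy-1$ and $g=x+1$. Blowing up $(-1,-1)$ and deleting the strict transform of the hyperbola $xy=1$ produces the surface $xyz=x+z+1$. This is again $U$, with $y$ and $z$ exchanged.
\end{example}

\section{Geometry of the surface $U$ and its forms}

\subsection{The geometric isomorphism type}

We begin by showing that over $\kb$ the two examples exhaust all possibilities.

\begin{prop}\label{p:form}
Every ample log K3 surface $X/k$ of Picard rank $0$ is a form of $U$.
\end{prop}
\begin{proof}
We may assume that $k=\kb$. Write $X=\ovl X\setminus D$ as in the definition. By Lemma~\ref{l:basis} the class $-K_{\ovl X}$ is the sum of the elements of a basis, so it is not divisible by $2$ and $\ovl X\not\cong\PP^1\times\PP^1$. By (A) there is a blow-up $\pi:\ovl X\to\PP^2$ of distinct points $P_j$, with exceptional curves $F_j$.

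The curve $C=\pi_*D$ is a reduced cubic. Let $\widetilde C$ be its strict transform and $m_j$ its multiplicity at $P_j$. Then
$$ D=\pi^*C-\sum_jF_j=\widetilde C+\sum_j(m_j-1)F_j, $$
because the first two divisors are both anticanonical and differ by a combination of the independent classes $F_j$. As $D$ is reduced, each $m_j$ is $1$ or $2$. If $m_j=2$, then $F_j$ is a component of $D$, so it meets $\widetilde C$ transversally in two distinct points and $P_j$ is an ordinary node of $C$. Away from the $P_j$ the curve $C$ is isomorphic to $D$. Hence all singularities of $C$ are ordinary nodes.

Let $P_1,\dots,P_s$ be the points with $m_j=1$, and let $Y$ be the blow-up of $\PP^2$ at these points only. The other exceptional curves lie in $D$, so $X$ is the complement in $Y$ of the strict transform of $C$. By Lemma~\ref{l:basis} the components of this strict transform are a basis of $\Pic(Y)$. In particular $C$ has $s+1$ components, and $s\leq2$. Let $H\in\Pic(Y)$ be the pull-back of the class of a line. We cannot have $s=0$, since $3H$ is not a basis.

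If $s=1$, then $C$ consists of a conic and a transversal line. The point $P_1$ lies on the conic, since $2H$ belongs to no basis. Send the line to infinity. In suitable affine coordinates the conic is $xy=1$ and $P_1=(-1,-1)$. This is Example~\ref{x:conic}.

If $s=2$, then $C$ is a triangle. The points $P_1,P_2$ lie on different sides, since otherwise two sides would both have class $H$. Send the third side to infinity. In suitable affine coordinates the other two sides are the axes, $P_1=(0,-1)$ and $P_2=(-1,0)$. This is Example~\ref{x:axes}.
\end{proof}

\subsection{Affine lines and automorphisms}

Consider the following functions on $U$, indexed by $\ZZ/5$:
$$ (x_0,x_1,x_2,x_3,x_4)=(x,\;y,\;yz-1,\;z,\;xz-1). $$
They identify $U$ with the subscheme of $\A^5$ defined by
\begin{equation}\label{e:five}
x_{i-1}x_{i+1}=1+x_i \qquad (i\in\ZZ/5).
\end{equation}
Indeed, the equations for $i=2,4$ are the definitions of $x_2$ and $x_4$. Those for $i=0,1$ then become~\eqref{e:cubic}, and the one for $i=3$ becomes~\eqref{e:cubic} multiplied by $z$. Hence $\DD_5$ acts on $U$ over $k$ by permuting the coordinates.

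Let $L_i\subseteq U$ be the curve $x_i=0$, so that $g(L_i)=L_{g(i)}$ for $g\in\DD_5$. By~\eqref{e:cubic}, the curve $L_0$ consists of the points
$$ (x_0,\dots,x_4)=(0,\,-1,\,-z-1,\,z,\,-1). $$
By symmetry, each $L_i$ is isomorphic to $\A^1$, is disjoint from $L_{i\pm1}$, and meets each of $L_{i\pm2}$ in one point.

\begin{prop}\label{p:model}
The surface $U$ is an ample log K3 surface of Picard rank $0$. It has a pentagonal compactification $\ovl U$ to which the action of $\DD_5$ extends.
\end{prop}
\begin{proof}
Take coordinates $(x:y:w)$ on $\PP^2$, and let $\ovl U$ be the blow-up of
$$ P_1=(0:-1:1),\quad P_2=(-1:0:1),\quad P_3=(0:1:0),\quad P_4=(1:0:0). $$
It is a del Pezzo surface of degree $5$ by (A). By Example~\ref{x:axes} it contains $U$, and the boundary consists of the strict transforms of the three coordinate lines and the exceptional curves $F_3,F_4$. These form a cycle of $(-1)$-curves, with classes
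$$ H-F_1-F_3,\quad F_3,\quad H-F_3-F_4,\quad F_4,\quad H-F_2-F_4 . $$
The classes add up to $-K_{\ovl U}$. They also generate $\Pic(\ovl U_\kb)$, so $\Pic(U_\kb)=0$.

The group $\DD_5$ is generated by $i\mapsto1-i$ and $i\mapsto2-i$. The first reflection exchanges $x$ and $y$ and permutes the $P_j$, so it extends to $\ovl U$. The second acts by $(x,y)\mapsto((1+y)/x,\,y)$. With $v=y+w$ this reads
$$ (x:v:w)\mapsto(vw:xv:xw), $$
which is the standard quadratic transformation followed by an exchange of two coordinates. It lifts to an automorphism of the blow-up of the three coordinate points, which are now $P_1,P_3,P_4$. It fixes $P_2$, which is now $(-1:1:1)$. So it too extends to $\ovl U$.

Since $U$ is defined over $\QQ$, it remains by (C) to show that the manifold $U(\CC)$ is simply connected. The Zariski open subset $xy\neq0$ is a torus $(\CC^*)^2$, whose fundamental group maps onto that of $U(\CC)$. This group is generated by the circles $\{|x|=1,\ y=-1\}$ and $\{x=-1,\ |y|=1\}$. They lie on $L_2(\CC)\cong\CC$ and $L_4(\CC)\cong\CC$ respectively, so both contract in $U(\CC)$.
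\end{proof}

By an \textbf{affine line} on a $k$-surface $X$ we mean any closed subvariety of $X_\kb$ isomorphic to $\A^1_\kb$. The next lemma is the main point of the proof.

\begin{lem}\label{l:lines}
The curves $L_0,\dots,L_4$ are the only affine lines on $U$.
\end{lem}
\begin{proof}
On any other affine line the $x_i$ would restrict to non-zero polynomials $p_i\in\kb[t]$, of degrees $d_i\geq0$. The polynomial $1+p_i=p_{i-1}p_{i+1}$ is then non-zero as well, so it has degree $d_i$. Thus $d_{i-1}+d_{i+1}=d_i$. Summing over $i$ gives $2\sum d_i=\sum d_i$. Hence all the coordinates are constant on the curve, which is absurd.
\end{proof}

\begin{define}
For a form $X$ of $U$, let $\Lambda(X)$ be the graph whose vertices are the affine lines on $X$, two of them being joined when they are \textbf{disjoint}.
\end{define}

By Lemma~\ref{l:lines}, the graph $\Lambda(U)$ is the cycle $L_0,L_1,L_2,L_3,L_4$. So $\Lambda(X)$ is a cycle of length five for every form $X$.

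\begin{cor}[{cf.~\cite[Theorem 1]{BD15}}]\label{c:aut}
We have $\Aut(U_\kb)=\DD_5$, with trivial Galois action.
\end{cor}
\begin{proof}
An automorphism $\psi$ of $U_\kb$ acts on $\Lambda(U)$. After composing it with an element of $\DD_5$, we may assume that it preserves each $L_i$. The divisor of $x_i$ on $U$ is a multiple of $L_i$, so $\psi^*x_i/x_i$ is a unit. It is constant by Lemma~\ref{l:basis} and Proposition~\ref{p:model}. The constant is $1$, because $\psi$ preserves $L_{i+1}$, on which $x_i=-1$. Hence $\psi$ is the identity. Finally, all elements of $\DD_5$ are defined over $k$.
\end{proof}

\subsection{The characteristic class}

\begin{define}
The \textbf{characteristic class} of a form $X$ of $U$ is the class $\alpha_X\in H^1(k,\DD_5)$ of the action of $\Gamma_k$ on $\Lambda(X)$.
\end{define}

This definition involves only $X$. We now check that it agrees with Harpaz's.

\begin{thm}\label{t:class}
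Let $X$ be a form of $U$, and let $\ovl X$ be any pentagonal compactification of $X$, with boundary $D$. Then the closure of each affine line on $X$ meets exactly one component of $D_\kb$, and this defines a $\Gamma_k$-equivariant isomorphism $\Lambda(X)\cong G(D)$. In particular, $\alpha_{\ovl X}=\alpha_X$.
\end{thm}
\begin{proof}
Work over $\kb$. Number the components $D_i$ cyclically, and put
$$ e_i=D_{i-2}+D_{i+2}-D_i . $$
Then $e_i\cdot D_j=\delta_{ij}$. Consequently
$$ e_i\cdot D=1,\qquad e_i^2=-1,\qquad e_i\cdot e_{i\pm1}=0,\qquad e_i\cdot e_{i\pm2}=1 . $$
The class $K_{\ovl X}-e_i$ has degree $-6$ on the ample divisor $D$, so $h^2(e_i)=0$. Riemann--Roch now gives $h^0(e_i)\geq1+\frac12(e_i^2+e_i\cdot D)=1$. Choose an effective divisor $E_i\sim e_i$. It is integral because it has degree $1$ on $D$, and it has arithmetic genus $0$ by adjunction. So $E_i\cong\PP^1$. It is none of the $D_j$, since $E_i\cdot D_j\geq0$. It therefore meets $D$ in a single point, which lies on $D_i$ and on no other component.

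The curves $E_i\setminus D$ are thus five distinct affine lines on $X$, and by Lemma~\ref{l:lines} there are no others. Distinct curves $E_i,E_j$ do not meet on $D$, so the corresponding affine lines are disjoint exactly when $e_i\cdot e_j=0$, that is, when $j=i\pm1$. This gives the isomorphism of graphs. It is equivariant because it is defined by incidence.
\end{proof}

\subsection{The classification theorem}

The following statement and Theorem~\ref{t:class} together prove Theorem~\ref{t:main}.

\begin{thm}\label{t:bijection}
The ample log K3 surfaces over $k$ of Picard rank $0$ are exactly the forms of $U$. Each has a pentagonal compactification, and $X\mapsto\alpha_X$ is a bijection from their $k$-isomorphism classes onto $H^1(k,\DD_5)$.
\end{thm}
\begin{proof}
By (B) and Corollary~\ref{c:aut}, the forms of $U$ are classified by $H^1(k,\DD_5)$. A form $X$ with an isomorphism $\varphi:U_\kb\to X_\kb$ corresponds to the homomorphism $\rho(\gamma)=\varphi^{-1}\circ{}^\gamma\varphi$. Since $L_i$ is defined over $k$, we have
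$$ \gamma(\varphi(L_i))={}^\gamma\varphi(L_i)=\varphi(L_{\rho(\gamma)(i)}). $$
So $\rho$ is the action of $\Gamma_k$ on $\Lambda(X)$, and the classifying bijection is $X\mapsto\alpha_X$.

By Proposition~\ref{p:model}, $\rho$ is also a cocycle with values in $\Aut(\ovl U_\kb)$. Let $\ovl X$ be the twist of $\ovl U$ by $\rho$. As $\DD_5$ preserves the boundary of $\ovl U$, this boundary descends to a divisor $D\subseteq\ovl X$. Its complement is the twist of $U$ by $\rho$, which is $X$. The relation $D\sim-K_{\ovl X}$ holds over $k$, because $\Pic(\ovl X)\to\Pic(\ovl X_\kb)$ is injective by Hilbert's Theorem 90. All other conditions in the definitions can be checked over $\kb$, where they hold by Proposition~\ref{p:model}. Hence $X$ is an ample log K3 surface of Picard rank $0$, and $\ovl X$ is a pentagonal compactification. Conversely, every ample log K3 surface of Picard rank $0$ is a form of $U$ by Proposition~\ref{p:form}.
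\end{proof}

\section{Integral points}\label{s:integral}

We close with the archimedean version of Lemma~\ref{l:lines}, which gives the non-density theorem of~\cite{Ha17}. Solutions of~\eqref{e:five} with non-zero entries are frieze patterns of height $2$, and the finiteness argument below reproves a special case of a result of Cuntz and Holm~\cite{CH19} on frieze patterns over discrete subsets of $\CC$.

\begin{thm}
Let $\X$ be a separated scheme of finite type over $\ZZ$ whose generic fiber $X$ is an ample log K3 surface of Picard rank $0$ with trivial characteristic class. Then all but finitely many points of $\X(\ZZ)$ lie on the five affine lines of $X$. In particular, $\X(\ZZ)$ is not Zariski dense.
\end{thm}
\begin{proof}
By Theorem~\ref{t:bijection} we may identify $X$ with $U$ over $\QQ$. The hypotheses on $\X$ give $\X(\ZZ)\subseteq X(\QQ)$ and $\OO(X)=\OO(\X)\otimes\QQ$. So there is an integer $M\geq1$ such that each $x_i$ maps $\X(\ZZ)$ into $\frac1M\ZZ$. At an integral point outside the five lines we then have $|x_i|\geq1/M$ for all $i$. Multiplying the equations~\eqref{e:five} gives $\prod x_i^2=\prod(1+x_i)$, and hence
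$$ \prod_i|x_i|=\prod_i\left|1+\frac1{x_i}\right|\leq(1+M)^5 . $$
Therefore $|x_i|\leq M^4(1+M)^5$ for each $i$, which leaves finitely many points.
\end{proof}

\end{document}
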